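\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}
\def\SS{\mathcal{S}}
\def\U{\mathcal{U}}
\def\Zi{Z_{\rm in}}
\def\Zo{Z_{\rm out}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A classification of the integral relations\\ for the Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebraically decaying rational solutions of the Boussinesq equation form families indexed by an integer $n$. The integrals of $u^2$ and $u^3$ over the $(x,t)$-plane are known to be fixed multiples of $n(n+1)$. We determine all differential polynomials with this property. They are the linear combinations of divergences, conserved densities, fluxes and antisymmetric products of two conservation laws. Thus there are infinitely many independent integral relations. The integral of every other differential polynomial, in particular of $u^m$ with $m\geq4$, varies within the $n$th family for all large $n$.
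\end{abstract}

\section{Introduction}
The subject of this paper is the integral relations satisfied by rational solutions of the Boussinesq equation
\beq u_{tt}+u_{xx}-(u^2)_{xx}-\tfrac13u_{xxxx}=0,\eeq
an integrable model of long water waves, which also governs travelling waves of the Kadomtsev--Petviashvili I equation. We write it as the system
\beq\label{sys} u_t+v_x=0,\qquad v_t+(u^2)_x-u_x+\tfrac13u_{xxx}=0.\eeq
Solutions are given by $u=2(\ln F)_{xx}$ and $v=-2(\ln F)_{xt}$, where $F$ satisfies Hirota's equation \cite{Hir}
\beq\label{bil}({\rm D}_t^2+{\rm D}_x^2-\tfrac13{\rm D}_x^4)F\cdot F=0.\eeq
Put $N=\frac12n(n+1)$. Let $\M_n$ be the set of solutions for which $F$ is a real polynomial, positive on $\mathbb{R}^2$, of the form
\[F=(x^2+t^2)^N+\text{terms of lower total degree}.\]
Clarkson and Dowie \cite{CD} studied two-parameter families of such solutions, and Yang and Yang \cite{YY1} gave determinant formulae with further parameters. Liu, Wei and Yang \cite{LWY} showed that lump type solutions are necessarily rational, with $F$ of degree $n(n+1)$.

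Ankiewicz, Bassom, Clarkson and Dowie \cite{ABCD} proved that
\beq\label{old}\frac1{8\pi}\iint u^2\,\d x\,\d t=\tfrac12n(n+1),\qquad \frac1{8\pi}\iint u^3\,\d x\,\d t=n(n+1),\eeq
and also evaluated the integrals of $v^2$ and $u_x^2$. Their numerical study of $u^m$ for $m\geq4$ revealed no similar pattern. This raises the question of which integrands behave as in \eqref{old}. We know of no earlier classification.

Let $\A$ be the space of complex polynomials, without constant term, in $u$, $v$ and their $x$-derivatives. Derivatives in $t$ are eliminated using \eqref{sys}. For $P\in\A$ and a solution in $\M_n$, set
\[I[P]=\lim_{R\to\infty}\iint_{x^2+t^2<R^2}P\,\d x\,\d t.\]
The integral converges absolutely unless $P$ contains $u$ or $v$ itself as a term. A \emph{conservation law} is a pair $T,X\in\A$ with $T_t+X_x=0$. Let $\SS\subset\A$ be the linear span of all expressions
\beq\label{span} Q_x+\tilde Q_t,\qquad T,\qquad X,\qquad T\tilde X-\tilde TX,\eeq
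where $Q,\tilde Q\in\A$, and $(T,X)$ and $(\tilde T,\tilde X)$ are conservation laws.

In \S\ref{s2} we construct rational solutions from pairs of tau functions of the Korteweg--de Vries (KdV) hierarchy. In \S\ref{s3} we compute the lowest-order terms of the expressions \eqref{span}. In \S\ref{s4} we prove the main result:

\begin{theorem}\label{main}
For $P\in\A$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $I[P]$ is constant on $\M_n$ for infinitely many $n$.
\item[\rm(b)] $P\in\SS$.
\item[\rm(c)] There is a constant $\mu$ such that $I[P]=\mu\,n(n+1)$ for every $n\geq1$ and every solution in $\M_n$.
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(c) extends the argument of \cite{ABCD}. It yields infinitely many independent relations, for example
\beq\label{quartic}\frac1{8\pi}\iint(4u^4-3uv^2-5uu_x^2)\,\d x\,\d t=3n(n+1).\eeq
Most of the work lies in (a)$\Rightarrow$(b). This implication shows that $2$ and $3$ are the only exponents $m\geq2$ for which $u^m$ satisfies a relation like \eqref{old}. In \S\ref{s5} we discuss the scope of the result, and two auxiliary lemmas are proved in the appendices.

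Several ideas come from earlier work. The products in \eqref{span} are classical counterparts of the fields of Smirnov and Zamolodchikov \cite{SZ}, who related them to integrable deformations through form factors. The cohomology of affine Jacobians \cite{NS} suggests the same list. Treves \cite{Tr} characterised the conserved densities of KdV by vanishing residues (see \cite{Di2} for the Boussinesq case), and Lemma \ref{per} is a two-variable condition of that kind. We also use the symbolic calculus of Gel'fand and Dikii \cite{GD}, and resonance manifolds as in Zakharov and Schulman \cite{ZS}.

\section{Rational solutions of the Boussinesq equation}\label{s2}
We begin with solitons. For $\ph\in\C/2\pi\mathbb{Z}$ put
\[\xi(\ph)=\sqrt3\sin\ph,\qquad\eta(\ph)=\ii\sqrt3\sin\ph\cos\ph,\qquad h(\ph)=\frac{1-\cos\ph}{1+2\cos\ph}.\]
We write $s_j,c_j,\xi_j,\eta_j$ for the values of $\sin,\cos,\xi,\eta$ at $\ph_j$. The $k$-soliton solution of \eqref{bil} is
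\beq\label{sol}F=\sum_{J\subset\{1,\dots,k\}}\ \prod_{i<j\in J}A_{ij}\prod_{j\in J}\zeta_j,\qquad\zeta_j=a_j{\rm e}^{\xi_jx+\eta_jt},\eeq
where $A_{ij}=A(\ph_i,\ph_j)$ and
\beq\label{Aij}A(\ph,\psi)=\frac{h(\ph-\psi)}{h(\ph+\psi)}=1-\frac{6\sin\ph\sin\psi}{\{1-\cos(\ph+\psi)\}\{1+2\cos(\ph-\psi)\}}.\eeq
This is the soliton tau function of the Kadomtsev--Petviashvili hierarchy \cite{Di1}, with times $t_1=x$, $t_2=\ii t$ and parameters $p_j=\cos(\ph_j-\frac13\pi)$, $q_j=\cos(\ph_j+\frac13\pi)$.

KdV tau functions depend on $y=(y_1,y_3,\dots)$, and we abbreviate $\theta(z,0,0,\dots)$ to $\theta(z)$. By a \emph{KdV soliton} we mean
\[\theta(y)=\sum_J\prod_{i<j\in J}\Big(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Big)^2\prod_{j\in J}a_j\exp\Big(2\sum_my_m\kappa_j^m\Big),\]
where $a_j\ne0$ and the $\kappa_j$ are non-zero real numbers with distinct absolute values. The Adler--Moser polynomial $\theta_n$ is the Schur function of the partition $(n,n-1,\dots,1)$. It has weight $N$ when $y_m$ has weight $m$, and it contains $y_1^N$. Moreover \cite{AM}
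\beq\label{AM}\frac{\partial\theta_n}{\partial y_{2n-1}}\propto\theta_{n-2},\qquad \theta_{n-2}\frac{\partial\theta_n}{\partial y_1}-\theta_n\frac{\partial\theta_{n-2}}{\partial y_1}\propto\theta_{n-1}^2,\eeq
with non-zero constants of proportionality. The polynomial KdV tau functions are exactly the multiples of the translates $\theta_n(y+b)$, $b\in\C^n$ \cite{SW,KL}.

Let $\U_n$ be the set of $b$ for which $\theta_n(y+b)$ has simple zeros on the $y_1$-axis. Suppose that $(b_1,\dots,b_{2n-5})\in\U_{n-2}$ and that $|b_{2n-1}|$ is large. By \eqref{AM} the zeros are then simple and split into two sets:
\begin{itemize}
\item $\Zi$, consisting of $\frac12(n-1)(n-2)$ points close to the zeros of $\theta_{n-2}$;
\item $\Zo$, consisting of $2n-1$ points close to the vertices of a large regular polygon.
\end{itemize}
In particular $\U_n$ is a non-empty Zariski open set, by induction. In what follows, convergence of tau functions means that each partial derivative converges locally uniformly on the $y_1$-axis.

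\begin{lemma}\label{kdv}
\begin{enumerate}
\item[\rm(i)] Every translate of $\theta_n$ is a limit of multiples of KdV solitons.
\item[\rm(ii)] $\theta_{n-1}$ is a limit of multiples of translates of $\theta_n$.
\item[\rm(iii)] Every KdV soliton is a limit of polynomial KdV tau functions.
\item[\rm(iv)] For $n\geq3$, the monodromy group $G_n$ of the $N$ zeros over $\U_n$ is doubly transitive.
\end{enumerate}
\end{lemma}
The proof is given in Appendix \ref{appA}.

Next we combine two KdV tau functions into a solution of \eqref{bil}. The construction is of the type used by Givental \cite{Gi}. Define real numbers $\alpha_{lm}$ and $\beta_{lm}$ by
\[\ln\Big\{A(\ph,\psi)\frac{(\ph+\psi)^2}{(\ph-\psi)^2}\Big\}=\sum\alpha_{lm}\ph^l\psi^m,\qquad\ln A(\ph,\pi-\psi)=\sum\beta_{lm}\ph^l\psi^m.\]
Since $h$ is even, only odd $l$ and $m$ occur. Also $\beta_{11}=3$. With $\partial_m=\partial/\partial y_m$ and $\tilde\partial_m=\partial/\partial\tilde y_m$, set
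\beq\label{FF}\F=\exp\Big[\sum_{l,m}\ep^{l+m}\big\{\tfrac18\alpha_{lm}(\partial_l\partial_m+\tilde\partial_l\tilde\partial_m)+\tfrac14\beta_{lm}\partial_l\tilde\partial_m\big\}\Big]\theta(y)\tilde\theta(\tilde y),\eeq
and then substitute for $y$ and $\tilde y$ according to
\[2\sum y_m\kappa^m=\xi(\ep\kappa)x+\eta(\ep\kappa)t,\qquad2\sum\tilde y_m\kappa^m=\xi(\ep\kappa)x-\eta(\ep\kappa)t.\]
We use the coordinates
\[z=y_1=\tfrac{\sqrt3}2\ep(x+\ii t),\qquad w=\tilde y_1=\tfrac{\sqrt3}2\ep(x-\ii t).\]
Each of $y_m$ and $\tilde y_m$ is $\ep^{m-1}$ times a real linear form in $z,w$. Thus $\F$ is a formal series in $\ep^2$ with leading term $\theta(z)\tilde\theta(w)$. Each coefficient is a finite sum of products of a polynomial in $z,w$, a derivative of $\theta$ and a derivative of $\tilde\theta$.

Let $\theta$ and $\tilde\theta$ be KdV solitons, and note that $A(\pi-\ph,\pi-\psi)=A(\ph,\psi)$. Applying \eqref{FF} to each exponential shows that $\F$ is the Taylor series in $\ep$ of \eqref{sol}, with angles $\ep\kappa_j$ and $\pi-\ep\tilde\kappa_j$ and with each $a_j$ multiplied by a factor $1+\O(\ep^2)$. Hence $\F$ satisfies \eqref{bil}, order by order in $\ep$.

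By Lemma \ref{kdv}(i), the same is true for $\theta=\theta_n(\cdot+b)$ and $\tilde\theta=\theta_n(\cdot+\tilde b)$. In this case $\F$ is a polynomial in $z,w,\ep,b,\tilde b$. Its part of highest degree in $(z,w)$ is a positive constant times $z^Nw^N$.

\begin{lemma}\label{adm}
Let $b,\tilde b\in\U_n$, and let $z_j$ and $w_j$ be the zeros of $\theta(z)$ and $\tilde\theta(w)$, in any order. Let $f$ be a diffeomorphism of $\C$ which is the identity outside a compact set and equals $z-z_j+\overline{w_j}$ near each $z_j$. Then $\F$ has no zeros on the surface $w=\overline{f(z)}$ for small $\ep>0$. The bound on $\ep$ is uniform over compact families of such data.
\end{lemma}
\begin{proof}
Every term in the coefficient of $\ep^2$, other than $\frac34\partial_1\theta\,\tilde\partial_1\tilde\theta$, contains $\theta$ or $\tilde\theta$ undifferentiated. Hence on the surface, near $z_j$,
\[\F=\theta'(z_j)\tilde\theta'(w_j)\big(|z-z_j|^2+\tfrac34\ep^2\big)\big\{1+\O(|z-z_j|+\ep)\big\}.\]
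Near infinity the term $z^Nw^N$ dominates. On the remaining compact set, $\theta(z)\tilde\theta(w)$ is bounded away from zero.
\end{proof}

We call such surfaces \emph{admissible}. If $\tilde b=\bar b$, then the real plane $w=\bar z$ is admissible and $\F$ is real on it, so $\F$ defines a member of $\M_n$. Its peaks lie near the zeros of $\theta$; compare the patterns in \cite{YY2}.

\section{Conservation laws}\label{s3}
\subsection{Amplitudes and resonances}
Evaluate $P\in\A$ on \eqref{sol} and expand about $\zeta=0$. The \emph{amplitude} $\hat P_k(\ph_1,\dots,\ph_k)$ is the coefficient of $\zeta_1\cdots\zeta_k$, divided by $\prod2\xi_j^2$. The amplitudes of $Q_x+\tilde Q_t$ are obtained by multiplying those of $Q$ and $\tilde Q$ by
\[\Xi=\xi_1+\dots+\xi_k,\qquad H=\eta_1+\dots+\eta_k,\]
respectively, and adding.

Suppose that $P$ has no terms of degree less than $k$. Then $\hat P_k$ is the \emph{symbol} of its part of degree $k$, that is, the associated multilinear form evaluated on the modes $(u,v)=(1,-\ii c_j){\rm e}^{\xi_jx}$. The functions $\sin^r\ph$ and $\sin^r\ph\cos\ph$ form a basis of the trigonometric polynomials. So the symbol identifies forms of degree $k$ with symmetric trigonometric polynomials in $k$ angles. The next amplitude is
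\beq\label{next}\hat P_{k+1}=\text{trigonometric polynomial}+\sum_{i<j}\frac{(A_{ij}-1)(\xi_i+\xi_j)}{2\xi_i^2\xi_j^2}\,P_{ij}.\eeq
Here $P_{ij}$ is the same multilinear form, evaluated on $(\xi_i+\xi_j,-\eta_i-\eta_j){\rm e}^{(\xi_i+\xi_j)x}$ and the other $k-1$ modes. By \eqref{Aij}, the term $(i,j)$ is regular at generic points of $\ph_i+\ph_j=0$.

The \emph{resonance variety} $\R_k$ is defined by $\Xi=H=0$. A \emph{triad} is a triple $\ph_j=\ph+\frac23\pi j$, $j=1,2,3$. The three surfaces in $\R_4$ obtained by permuting $(\ph,-\ph,\psi,-\psi)$ are called \emph{trivial}. Give $\partial_x^ju$ weight $j+2$ and $\partial_x^jv$ weight $j+3$.

\begin{lemma}\label{res}
\begin{enumerate}
\item[\rm(i)] $\R_2$ consists of the curve $(\ph,-\ph)$ and the points $(0,\pi)$, $(\pi,0)$. Up to permutations, $\R_3$ consists of the triads and the curves $(\ph,-\ph,0)$, $(\ph,-\ph,\pi)$.
\item[\rm(ii)] For $k\geq4$, every component of $\R_k$ has dimension $k-2$. On a non-trivial component, none of $\ph_i$ and $\ph_i\pm\ph_j$ $(i\neq j)$ is constant. For $k\geq5$, $\R_k$ is irreducible.
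\item[\rm(iii)] Let $k\geq2$. A form of degree $k$ whose symbol vanishes on $\R_k$ is the part of degree $k$ of $Q_x+\tilde Q_t$, for some forms $Q,\tilde Q$ of degree $k$. If $k\geq3$, this divergence can be chosen with weight at most that of the given form.
\end{enumerate}
\end{lemma}
The proof is given in Appendix \ref{appB}.

We shall need the behaviour of \eqref{next} near a triad. Put $\nu(\ph)=(\cos\ph,\cos2\ph)$ and
\beq\label{Del}\Delta(\ph,\psi)=\det\big(\nu(\ph),\nu(\psi)\big)=(\cos\psi-\cos\ph)(1+2\cos\ph\cos\psi).\eeq
On a triad we have $\sum\nu(\ph_j)=0$ and $s_1s_2s_3=-\frac14\sin3\ph$, and
\beq\label{cyc}\Delta(\ph_1,\ph_2)=\Delta(\ph_2,\ph_3)=\Delta(\ph_3,\ph_1)=\tfrac{\sqrt3}2\sin3\ph.\eeq
Displace the angles of a generic triad by $\rho\delta_j+\O(\rho^2)$, with distinct $\delta_j$, and let $\rho\to0$. Then \eqref{Aij} gives
\beq\label{pole}A_{12}=\frac{\sqrt3\,s_1s_2}{\rho(\delta_2-\delta_1)s_3^2}+\O(1),\qquad
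\text{term $(1,2)$ of \eqref{next}}=\frac{s_3\hat P_k(-\ph_3,\ph_3,\dots)}{2\sqrt3\,s_1s_2s_3\,\rho(\delta_2-\delta_1)}+\O(1),\eeq
together with the cyclic permutations of these formulae.

\subsection{Densities, fluxes and their products}
The first two conservation laws are
\[(T_1,X_1)=(u,v),\qquad(T_2,X_2)=(v,\,u^2-u+\tfrac13u_{xx}).\]
Hence $\SS$ contains $u$, $v$, $u^2$ and
\[W=T_1X_2-T_2X_1=u^3-u^2-v^2+\tfrac13uu_{xx}=4\{(\ln F)_{xx}(\ln F)_{tt}-(\ln F)_{xt}^2\}.\]
The quadratic symbol of $W$ is $-(c_1-c_2)^2$.

For the higher conservation laws we use the Gel'fand--Dickey construction \cite{Di1}. Since $p_j^3-\frac34p_j=q_j^3-\frac34q_j$, the Lax operator $\mathcal L=\partial_x+\cdots$ of \eqref{sol} is determined by
\[\mathcal L^3-\tfrac34\mathcal L=\partial_x^3+(\tfrac32u-\tfrac34)\partial_x+\tfrac34(u_x+\ii v).\]
The residue of $\mathcal L^r$ is a conserved density in $\A$, and it equals $\partial_x\partial_{t_r}\ln F$. The flow $t_r$ acts on $\zeta_j$ with eigenvalue $p_j^r-q_j^r$. These eigenvalues span the same space as the functions $\sin r\ph_j$ with $3\nmid r$. So for each $E$ in this space there is a conservation law whose values on all solitons are
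\[T_E=2\partial_x\partial_E\ln F,\qquad X_E=-2\partial_t\partial_E\ln F,\qquad\partial_E=\sum E(\ph_j)\zeta_j\frac{\partial}{\partial\zeta_j}.\]
The linear symbols of $T_E$ and $X_E$ are $E/\xi$ and $-\eta E/\xi^2$. By \eqref{Aij}, their second amplitudes at $(\ph,-\ph)$ are
\beq\label{TE}\frac{2E'(\ph)}{\sqrt3\sin\ph\sin3\ph}\,(\cos\ph,\,-\ii\cos2\ph).\eeq

Let $\E$ be the space of polynomials $e$ such that $\sum s_je(c_j)=0$ on all triads. Equivalently, $\sin\ph\,e(\cos\ph)$ is a combination of the $\sin r\ph$ with $3\nmid r$. For $e\in\E$ choose $E$ with $E'=\frac{\sqrt3}2\sin3\ph\sin\ph\,e(\cos\ph)$. Then $E/\xi$ vanishes at $0$ and $\pi$, so the linear part of $T_E$ is $K_x$ for some linear $K$. The conservation law
\[(T^e,X^e)=(T_E-K_x,\,X_E+K_t)\]
has no linear terms, and its symbols at $(\ph,-\ph)$ are $e(\cos\ph)(\cos\ph,-\ii\cos2\ph)$.

Now consider products. The lowest symbols of any conservation law satisfy $H\hat T+\Xi\hat X=0$. The lowest symbol of $T\tilde X-\tilde TX$ is a sum over divisions of the angles into two groups. At a resonant point the groups have opposite values of $(\Xi,H)$, so a division contributes nothing unless these values are zero.

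Let $(T^\pm,X^\pm)=(T_1\pm\ii T_2,X_1\pm\ii X_2)$ and $e,f\in\E$. It follows that the cubic symbol of $T^\pm X^e-T^eX^\pm$ vanishes on triads. At $(\ph,-\ph,\psi)$, with $\psi\in\{0,\pi\}$, it equals
\beq\label{w3}\ii\cos\psi\,(1\pm\cos\psi)\,\Delta(\ph,\psi)\,e(\cos\ph).\eeq
Similarly, the quartic symbol of $T^eX^f-T^fX^e$ at $(\ph,-\ph,\psi,-\psi)$ is
\beq\label{w4}-\ii\Delta(\ph,\psi)\{e(\cos\ph)f(\cos\psi)-e(\cos\psi)f(\cos\ph)\}.\eeq

\begin{lemma}\label{quad}
Every quadratic form is the quadratic part of an element of $\SS$ without linear terms.
\end{lemma}
\begin{proof}
A quadratic symbol restricts on $(\ph,-\ph)$ to a polynomial in $\cos\ph$. Multiply these restrictions by $\sin\ph$. Up to constant factors, $u^2$ gives $\sin\ph$, while the $T^e$ and $X^e$ give
\[\sin(r+1)\ph+\sin(r-1)\ph,\qquad\sin(r+2)\ph+\sin(r-2)\ph,\qquad r\geq1,\quad 3\nmid r.\]
Every $\sin m\ph$ occurs as a leading term, so every restriction is attained. A multiple of $W$ adjusts the value at $(0,\pi)$. Now apply Lemma \ref{res}(i),(iii).
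\end{proof}

\begin{lemma}\label{cub}
Every trigonometric polynomial in $3\ph$ is the restriction to triads of the cubic symbol of an element of $\SS$ without linear or quadratic terms.
\end{lemma}
\begin{proof}
\emph{Odd functions.} Let $r(\cos\ph)=\sin3l\ph/\sin\ph$, and let $Q$ be the quadratic form with symbol $\frac12(c_1+c_2)\{r(c_1)+r(c_2)\}$. Since
\[(s_1c_1+s_2c_2)(c_1+c_2)=(s_1+s_2)\cos(\ph_1-\ph_2)\{1+\cos(\ph_1+\ph_2)\},\]
there is a quadratic form $\tilde Q$ for which $Q_t+\tilde Q_x$ is purely cubic. Its cubic terms come from the term $-(u^2)_x$ of $v_t$.

On a triad, the modes $1$ and $2$ thereby produce $(0,2\xi_3){\rm e}^{-\xi_3x}$. This is $\ii\xi_3/c_3$ times the difference of the modes with angles $-\ph_3$ and $\pi+\ph_3$. The symbol of $Q$ equals $2c_3r(c_3)$ at $(-\ph_3,\ph_3)$ and vanishes at $(\pi+\ph_3,\ph_3)$. So the cubic symbol is $2\ii\sum\xi_jr(c_j)=6\sqrt3\,\ii\sin3l\ph$.

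\emph{Even functions.} For $l\geq1$ let $P=T_E+X_{\tilde E}$, where $E'=\eta'\cos3l\ph$ and $\tilde E'=\xi'\cos3l\ph$. The linear symbol of $P$ is even and vanishes at $0$ and $\pi$, so its linear part is $K_{xx}$ for some linear $K$. By \eqref{TE}, $\hat P_2(\ph,-\ph)=0$. By Lemma \ref{res} there are a constant $\gamma$ and quadratic forms $Q,\tilde Q$ such that
\[P^*=P-K_{xx}-\gamma W-Q_x-\tilde Q_t\]
has no terms of degree below $3$. The symbol to be removed is even under $(\ph_1,\ph_2)\to(-\ph_1,-\ph_2)$, whereas $\Xi$ and $H$ are odd. So we may take the symbols of $Q$ and $\tilde Q$ to be odd. They then vanish at $(\ph,-\ph)$.

We compute $\hat P_3^*$ on a triad as a limit along the displacement $\rho\delta_j$. Here $\Xi,H=\O(\rho)$, and the coefficient of $\zeta_1\zeta_2\zeta_3$ in $\ln F$ is
\[A_{12}A_{23}A_{31}-A_{12}-A_{23}-A_{31}+2=\O(\rho^{-3}).\]
The subtracted terms contribute nothing in the limit, for the following reasons.
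\begin{itemize}
\item For $K_{xx}$, the coefficient above is multiplied by $\O(\rho^4)$.
\item $\hat W_3$ is a combination, with bounded coefficients, of $(\xi_3H-\eta_3\Xi)^2(A_{12}-1)=\O(\rho)$ and its cyclic permutations.
\item The third amplitudes of $Q$ and $\tilde Q$ are bounded, by \eqref{pole}.
\end{itemize}
For $P$ itself, the coefficient above is multiplied by twice
\[\Xi\sum E-H\sum\tilde E=3\ii\sum_{i,j}\int_0^{\rho\delta_i}\!\!\int_0^{\rho\delta_j}\Delta(\ph_i+a,\ph_j+a')\{\cos3l(\ph+a')-\cos3l\ph\}\,\d a'\,\d a.\]
The term $\cos3l\ph$ has been inserted using the antisymmetry of $\Delta$. By \eqref{cyc}, the right-hand side is a non-zero constant times
\[\rho^3\sin3\ph\,\sin3l\ph\,(\delta_2-\delta_1)(\delta_3-\delta_2)(\delta_1-\delta_3)+\O(\rho^4).\]
Use \eqref{pole} and divide by $\prod2\xi_j^2$. We find that $\hat P_3^*$ is a non-zero multiple of $\sin3l\ph/\sin3\ph$. These functions span the polynomials in $\cos3\ph$.
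\end{proof}

\section{Integral relations of rational solutions}\label{s4}
\subsection{Integrals of the elements of $\SS$}
Let $r^2=x^2+t^2$. For a solution in $\M_n$, both $u$ and $v$ are $\O(r^{-2})$, and each derivative gains a factor $r^{-1}$. So divergences have integral zero.

For a conservation law $(T,X)$ there is a function $\phi$ with $\phi_x=T$ and $\phi_t=-X$. It is bounded, since its gradient is $\O(r^{-2})$. Therefore
\[T\tilde X-\tilde TX=(\phi\tilde X)_x+(\phi\tilde T)_t\]
has integral zero.

After subtracting multiples of $(T_1,X_1)$ and $(T_2,X_2)$, a density $T$ contains neither $u$ nor $v$ as a term. Then the same is true of $X$, because $X_x=-T_t$. Both are now $\O(r^{-3})$, and so
\[T=(tT)_t+(tX)_x,\qquad X=(xT)_t+(xX)_x\]
have integral zero.

There remain $u$, $v$ and $X_2=2(\ln F)_{tt}$. As in \cite{ABCD}, we apply the divergence theorem with $\nabla\ln F=N\nabla\ln r^2+\O(r^{-2})$. This gives $I[u]=I[X_2]=4\pi N$ and $I[v]=0$. We have proved the following.

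\begin{theorem}\label{direct}
If $P\in\SS$, then $I[P]=\mu\,n(n+1)$ on $\M_n$ for all $n\geq1$, where $\mu$ depends only on $P$.
\end{theorem}

For example, the next two conservation laws \cite{ABCD} have
\[T_3=uv,\qquad X_3=\tfrac23u^3+\tfrac12v^2-\tfrac12u^2-\tfrac16u_x^2+\tfrac13uu_{xx},\qquad T_4=\tfrac23u^3+v^2-u^2-\tfrac13u_x^2.\]
Modulo $x$-derivatives,
\[W+2T_4-2X_3\equiv u^3-2u^2,\qquad6(T_1X_3-T_3X_1)\equiv4u^4-3uv^2-5uu_x^2-3u^3.\]
The first identity shows that $u^3\in\SS$ and recovers \eqref{old}. The second gives \eqref{quartic}.

\begin{corollary}
For every $j\geq0$ there are $P_j\in\A$, with all terms of degree at least $3$, and a constant $\mu_j$ such that
\[\iint\{(\partial_x^ju)^2+P_j\}\,\d x\,\d t=\mu_j\,n(n+1)\]
on every $\M_n$. These integrands are linearly independent modulo divergences.
\end{corollary}
\begin{proof}
Apply Lemma \ref{quad} and Theorem \ref{direct}. At $(\ph,-\ph)$ the second amplitude of the $j$th integrand is $2(-\xi^2)^j$, while that of a divergence is zero.
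\end{proof}

\subsection{Vanishing of periods}
We turn to the converse. For the rest of its proof, $P$ satisfies condition (a) of Theorem \ref{main}. By Theorem \ref{direct} we may subtract any element of $\SS$ from $P$. In particular we assume that $P$ has no linear terms.

Evaluating $P$ on \eqref{FF} gives a series in $\ep$ whose coefficients are holomorphic where $\theta(z)\tilde\theta(w)\neq0$. We call such a series \emph{period-free} if each coefficient has zero integral, against $\d z\wedge\d w$, over every product of two closed curves in this region.

\begin{lemma}\label{per}
For every pair of KdV solitons, $P$ is period-free.
\end{lemma}
\begin{proof}
Take $n\geq4$ such that $I[P]$ is constant on $\M_n$. Choose $b^0\in\U_n$ with zeros $\Zi\cup\Zo$ as in \S\ref{s2}. Let $\ell$ and $\tilde\ell$ be paths in $\U_n$ from $b^0$ and $\overline{b^0}$ to arbitrary points $b$ and $\tilde b$.

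\emph{Continuation.} Extend the motions of the points $z_j$ and $\overline{w_j}$ to compactly supported isotopies $f_s$ and $\tilde f_s$ of $\C$, acting by translations near these points. The surfaces
\[\Sigma_s=\{(f_s(z),\overline{\tilde f_s(z)}):z\in\C\}\]
are admissible, and $\Sigma_0$ is the real plane. Fix a small $\ep>0$. Since $P=\O(|z|^{-4})$ at infinity, Lemma \ref{adm} shows that $\int_{\Sigma_s}P\,\d z\wedge\d w$ is holomorphic in the parameters near the corresponding point of the paths. By Stokes' theorem these germs are analytic continuations of one another. The initial germ is constant on the maximal totally real set $\tilde b=\bar b$, by hypothesis. Hence all the germs equal the same constant.

\emph{A relation between periods.} Let $\ell_0$ be the loop at $b^0$ in which $b_{2n-1}$ goes $2n-1$ times around the origin. The points of $\Zi$ stay in small disjoint discs, and those of $\Zo$ revolve once about the origin. The isotopy along $\ell_0$ can therefore be chosen to end in a product of disjoint Dehn twists. There is one twist about a circle enclosing all the zeros. There are opposite twists about a circle enclosing $\Zi$ and about a small circle around each point of $\Zo$.

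A twist about a circle $\gamma$ changes the surface $w=\bar z$ by a cycle homologous to $\pm\gamma\times\bar\gamma$, with the sign given by the sense of the twist. Let $\gamma_j$ and $\tilde\gamma_j$ be small positive circles around $z_j$ and $w_j$. Then $\ell_0$ changes the surface by $\pm\sum m_{jl}\,\gamma_j\times\tilde\gamma_l$, where
\[m_{jl}=\begin{cases}0,&\text{if $j=l$, or if $z_j,z_l\in\Zi$},\\1,&\text{otherwise}.\end{cases}\]
This homology takes place in a compact subset of $\{\theta(z)\tilde\theta(w)\neq0\}$, on which $\F\neq0$ for small $\ep$.

Now compare the continuation along $(\ell,\tilde\ell)$ with the continuation in which $\ell$ is preceded by $\ell_0$. Let $\Pi(j,l)$ be the integral of $P\,\d z\wedge\d w$ over $\gamma_j\times\tilde\gamma_l$ at the endpoint $(b,\tilde b)$. The two continuations have the same value, so $\sum m_{jl}\Pi(j,l)=0$. The paths $\ell$ and $\tilde\ell$ can be varied independently. Hence, for small $\ep$,
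\beq\label{rel}\sum_{j,l}m_{jl}\,\Pi(\sigma j,\tilde\sigma l)=0\qquad\text{for all }\sigma,\tilde\sigma\in G_n.\eeq

\emph{All periods vanish.} By Lemma \ref{kdv}(iv), $\C^N=\C\oplus V$ with $V$ a non-trivial irreducible $G_n$-module. So $\C^N\otimes\C^N$ is the sum of four non-isomorphic irreducible $G_n\times G_n$-modules. The matrix $m$ has a non-zero component in each of them:
\begin{itemize}
\item its entries have non-zero sum;
\item its row sums, and likewise its column sums, take the two distinct values $N-1$ and $2n-1$;
\item $m_{jj}+m_{ll}-m_{jl}-m_{lj}=-2$ for distinct $z_j,z_l\in\Zo$.
\end{itemize}
Its translates therefore span all matrices, and \eqref{rel} gives $\Pi=0$. Since $\Pi$ is holomorphic at $\ep=0$, $P$ is period-free for all $b,\tilde b\in\U_n$.

The property is preserved by limits of $\theta$ and $\tilde\theta$, and $n$ can be arbitrarily large. By Lemma \ref{kdv}(ii) it holds for all pairs of polynomial tau functions. By Lemma \ref{kdv}(iii) it holds for all pairs of solitons.
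\end{proof}

\subsection{Vanishing of resonant amplitudes}
\begin{lemma}\label{amp}
For every $k\geq4$, $\hat P_k$ vanishes on each non-trivial component of $\R_k$.
\end{lemma}
\begin{proof}
First let $k\geq6$. Take real $\kappa_1,\dots,\kappa_k$ with distinct absolute values, all positive except $\kappa_1$ and $\kappa_4$, such that
\[\kappa_1+\kappa_2+\kappa_3=0=\kappa_4+\dots+\kappa_k.\]
Put $\ph_j=\ep\kappa_j$ for $j\leq3$ and $\ph_j=\pi-\ep\kappa_j$ for $j\geq4$. Apply the implicit function theorem to $\Xi/\ep=H/\ep=0$. It allows us to replace $\kappa_1$ and $\kappa_4$ by holomorphic functions of $\ep$, with the same values at $\ep=0$, so that $\Xi=H=0$.

The integral of $P$ over a fixed product of curves is jointly holomorphic in $\ep$, $\kappa$ and $a$. By Lemma \ref{per} it vanishes identically. So $P$, evaluated on \eqref{sol} with these angles, is still period-free.

Use the variables $Y=(\zeta_1^{-1},\zeta_2,\zeta_3)$ and $\tilde Y=(\zeta_4^{-1},\zeta_5,\dots,\zeta_k)$. Then $F/(\zeta_1\zeta_4)$ is a polynomial in $Y,\tilde Y$ with coefficients holomorphic in $\ep$. At $\ep=0$ it equals a product $\Theta(Y)\tilde\Theta(\tilde Y)$ with $\Theta(0)=\tilde\Theta(0)=1$. Let $\B$ and $\tilde\B$ be the rings of holomorphic functions on $\{\Theta\neq0\}$ and $\{\tilde\Theta\neq0\}$. Then $P\in(\B\otimes\tilde\B)[[\ep]]$, where the tensor product is algebraic.

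The derivatives $\partial_z$ and $\partial_w$ act as diagonal linear vector fields $D$ and $\tilde D$. At $\ep=0$ they reduce to
\[D_0=2\sum_{j\leq3}|\kappa_j|Y_j\frac{\partial}{\partial Y_j},\qquad\tilde D_0=2\sum_{j\geq4}|\kappa_j|\tilde Y_j\frac{\partial}{\partial\tilde Y_j}.\]
Call an element of $(\B\otimes\tilde\B)[[\ep]]$ period-free if it is so along every orbit $\exp(zD+w\tilde D)(Y,\tilde Y)$. Our $P$ has this property; orbits in the coordinate hyperplanes are covered by continuity. The series of the form $Df$ and $\tilde Df$ are also period-free. So are those in $\B[[\ep]]$ or $\tilde\B[[\ep]]$, since along an orbit their coefficients are polynomials in $w$ or in $z$.

Suppose that $f\in\B$ has zero periods along all orbits of $D_0$. Since $\exp(zD_0)Y\to0$ exponentially as $\mathop{\rm Re}z\to-\infty$, the integral
\[g(Y)=\int_{-\infty}^0\{f(\exp(zD_0)Y)-f(0)\}\,\d z\]
converges. It is independent of the path chosen to avoid the zeros of $\Theta$. Hence $g\in\B$ and $f=f(0)+D_0g$. The same holds for $\tilde\B$.

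The leading coefficient of a period-free series is annihilated by the tensor product of the two period maps. It therefore lies in
\[(\C+D_0\B)\otimes\tilde\B+\B\otimes(\C+\tilde D_0\tilde\B).\]
Subtracting the corresponding period-free series, order by order in $\ep$, we obtain
\[P=Df+\tilde D\tilde f+g(Y)+\tilde g(\tilde Y)\]
as formal series. Now take the Laurent coefficient of $\zeta_1\cdots\zeta_k$ on a small torus around $\zeta=0$. The last two terms do not contribute. Neither do the first two, because $\Xi=H=0$ means that $D$ and $\tilde D$ annihilate this monomial. Thus $\hat P_k=0$ for small $\ep\neq0$.

At the points so obtained, the $k-2$ angles $\ph_j$ with $j\neq1,4$ fill an open subset of $\mathbb{R}^{k-2}$. By Lemma \ref{res}(ii) these points are Zariski dense in $\R_k$. This proves the lemma for $k\geq6$.

We now descend from $k+1$ to $k$, first for $k=5$ and then for $k=4$. At a generic point of a non-trivial component of $\R_k$, replace $\ph_k$ by the two angles $-\ph_k\pm\frac23\pi$. This gives a point of $\R_{k+1}$. By Lemma \ref{res}(ii), no $\xi_j$ vanishes there and only $A_{k,k+1}$ is infinite.

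The amplitude $\hat P_{k+1}$ is affine in $A_{k,k+1}$. Its slope is computed from the terms of \eqref{sol} that contain both or neither of $\zeta_k$ and $\zeta_{k+1}$. The product of $h$ over a triad is $-\frac18$, and so
\[A(\psi,-\ph_k+\tfrac23\pi)\,A(\psi,-\ph_k-\tfrac23\pi)=A(\psi,\ph_k).\]
Those terms therefore form the original $k$-soliton. Hence $\hat P_{k+1}/A_{k,k+1}$ is holomorphic at the new point, with value a non-zero multiple of $\hat P_k$. It vanishes on $\R_{k+1}$, so $\hat P_k=0$.
\end{proof}

\subsection{Completion of the classification}
\begin{lemma}\label{tri}
Suppose that one of the following holds.
\begin{enumerate}
\item[\rm(i)] $P$ has no terms of degree below $3$, $\hat P_3$ vanishes on triads, $\psi\in\{0,\pi\}$, and $g(\cos\ph)=\hat P_3(\ph,-\ph,\psi)$.
\item[\rm(ii)] $P$ has no terms of degree below $4$, $\psi$ is generic, and $g(\cos\ph)=\hat P_4(\ph,-\ph,\psi,-\psi)$.
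\end{enumerate}
Then, on generic triads,
\beq\label{trirel}\sum_{j=1}^3\frac{s_j\,g(c_j)}{\Delta(\ph_j,\psi)}=0.\eeq
\end{lemma}
\begin{proof}
Adjoin to a generic triad the angle $\psi+\rho$ in case (i), or the angles $\psi$ and $-\psi+\rho$ in case (ii). By \eqref{cyc} and the implicit function theorem, we can displace the triad by $\rho\delta_j+\O(\rho^2)$ so as to remain in $\R_4$ or $\R_5$. The resulting curve lies in a non-trivial component. To first order, $\sum\delta_j\nu(\ph_j)+\nu(\psi)=0$. Taking the determinant with $\nu(\ph_3)$ gives
\[\tfrac{\sqrt3}2\sin3\ph\,(\delta_2-\delta_1)=\Delta(\ph_3,\psi),\]
and similarly for the cyclic permutations.

By Lemma \ref{amp}, the amplitude \eqref{next} vanishes along this curve. All its terms are bounded, except those belonging to pairs within the triad. This is clear in case (ii). In case (i), the coefficient of $P_{j4}$ is $\O(\rho^{-1})$, but $P_{j4}=\O(\rho)$ because $\hat P_3$ vanishes on the triad. By \eqref{pole}, the vanishing of the coefficient of $\rho^{-1}$ is \eqref{trirel}.
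\end{proof}

\begin{theorem}\label{conv}
If $I[P]$ is constant on $\M_n$ for infinitely many $n$, then $P\in\SS$.
\end{theorem}
\begin{proof}
We remove the terms of $P$ degree by degree, by subtracting elements of $\SS$. The hypothesis, and hence Lemmas \ref{amp} and \ref{tri}, remain valid at each stage. The linear terms have already been removed, and Lemma \ref{quad} removes the quadratic terms.

\emph{Degree $3$.} By symmetry, the restriction of $\hat P_3$ to triads is a trigonometric polynomial in $3\ph$. By Lemma \ref{cub} we may assume that it is zero. Let $\psi$ and $g$ be as in Lemma \ref{tri}(i). As a function of $\ph$, $\Delta(\ph,\psi)$ has a double zero at $\psi$ and simple zeros at $\psi\pm\frac23\pi$.

At $\ph=\psi\pm\frac23\pi$ the triple $(\ph,-\ph,\psi)$ is a triad up to order, so $g$ vanishes there. Letting $\ph_3\to\psi$ in \eqref{trirel} then forces $g(\cos\psi)=0$. Thus $g/\Delta(\cdot,\psi)$ is a polynomial in $\cos\ph$, and by \eqref{trirel} it belongs to $\E$. Using \eqref{w3}, we remove $g$ for $\psi=0$ and for $\psi=\pi$ independently. Now $\hat P_3$ vanishes on $\R_3$, and Lemma \ref{res}(iii) removes the cubic terms.

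\emph{Degree $4$.} The function $g=\hat P_4(\ph,-\ph,\psi,-\psi)$ is a symmetric polynomial in $\cos\ph$ and $\cos\psi$. For generic $\psi$, the four zeros of $\Delta(\cdot,\psi)$ are simple, and no two of them differ by $\frac23\pi$. So poles of different terms in \eqref{trirel} cannot cancel. It follows that $\Delta$ divides $g$.

The quotient is antisymmetric, and by \eqref{trirel} it lies in $\E$ as a function of $\cos\ph$. Hence it is a finite sum of expressions $e(\cos\ph)f(\cos\psi)-e(\cos\psi)f(\cos\ph)$ with $e,f\in\E$. By \eqref{w4} we can remove it. Then $\hat P_4$ vanishes on the trivial components of $\R_4$, and by Lemma \ref{amp} it vanishes on the others. Lemma \ref{res}(iii) removes the quartic terms.

\emph{Degree $k\geq5$.} By Lemmas \ref{amp} and \ref{res}(iii), the terms of lowest degree can be removed by a divergence without increasing the weight of $P$. A monomial of degree $k$ has weight at least $2k$. So the process ends, with $P=0$, after finitely many steps.
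\end{proof}

Theorems \ref{direct} and \ref{conv} give (b)$\Rightarrow$(c) and (a)$\Rightarrow$(b). Since (c)$\Rightarrow$(a) is trivial, Theorem \ref{main} is proved.

\subsection{Integrals of $u^m$}
\begin{corollary}\label{pow}
Let $f$ be a polynomial of degree at least $4$ with $f(0)=0$. Then $I[f(u)]$ is non-constant on $\M_n$ for all sufficiently large $n$. In particular this holds for $\iint u^m\,\d x\,\d t$, for each $m\geq4$.
\end{corollary}
\begin{proof}
Since $u,u^2,u^3\in\SS$, we may assume that the lowest term of $f$ is $u^m$ with $m\geq4$. Then the $m$th amplitude of $f(u)$ is the constant $m!$. The variety $\R_m$ has a non-trivial component; for $m=4$, take one through a generic triad with the angle $0$ adjoined. By Lemma \ref{amp}, condition (a) fails.
\end{proof}

\section{Discussion}\label{s5}
We have shown that the integral relations of the rational solutions are exactly those generated by the conservation laws through \eqref{span}. It was not assumed that the value of the integral is proportional to $n(n+1)$. This follows once the value is independent of the parameters, and the constant $\mu$ can be computed from the single solution $F=1+x^2+t^2$. Corollary \ref{pow} accounts for the absence of a pattern reported in \cite{ABCD} for $m\geq4$. Relation \eqref{quartic} shows which terms must be added to $u^4$ to restore one.

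The converse has two limitations. It concerns the whole of $\M_n$, rather than the two-parameter subfamilies of \cite{CD}. Also, it gives no bound on how large $n$ must be before a given $P\notin\SS$ has a non-constant integral. Some condition on $n$ is needed, since every integral is constant on the translates of the first solution.

Rogue waves of the focusing nonlinear Schr\"odinger equation are also associated with Adler--Moser polynomials \cite{YY2}, and an analogue of the first relation in \eqref{old} is discussed in \cite{AA}. It is natural to ask whether Theorem \ref{main} has a counterpart for that equation.

\appendix
\section{Tau functions of the KdV hierarchy}\label{appA}
Here we prove Lemma \ref{kdv}.

(i) The Wronskian in $y_1$ of the $n$ functions $\sinh\sum_m(y_m+b_m)\kappa_j^m$ is a multiple of a KdV soliton times $\exp(-\sum_{j,m}y_m\kappa_j^m)$. As $\kappa\to0$, this factor tends to $1$. The Wronskian, divided by $\prod\kappa_j\prod_{i<j}(\kappa_j^2-\kappa_i^2)$, tends to $\pm\theta_n(y+b)$ by the Jacobi--Trudi formula.

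(ii) Let $[\kappa]=(\kappa,\frac13\kappa^3,\dots)$. The Schur function $\theta_n$ does not involve the even times. So by the Pieri rule $\theta_n(y-[\kappa])$ is a polynomial in $\kappa$ with leading term $(-\kappa)^n\theta_{n-1}(y)$. Let $\kappa\to\infty$.

(iii) After a translation in $y_1$ we may assume that $\theta(0)\ne0$. Let $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ be the Hardy decomposition of $L^2$ on a large circle in the spectral parameter $\lambda$. We use the following facts from \cite{SW}.
\begin{itemize}
\item If $\mathcal W$ is the graph of a compact operator $\mathsf A:\mathcal H_+\to\mathcal H_-$, then its tau function is $\det(1+\mathsf B(y)\mathsf A)$. Here $\mathsf B(y)$ is of trace class and independent of $\mathcal W$.
\item If $\lambda^2\mathcal W\subset\mathcal W$, this is a KdV tau function. It is a polynomial if, in addition, $\lambda^d\mathcal H_+\subset\mathcal W\subset\lambda^{-d}\mathcal H_+$ for some $d$.
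\item $\theta/\theta(0)$ is the tau function of the closed $\C[\lambda^2]$-module generated by $\Psi$ and $\partial_1\Psi$ at $y=0$, where $\Psi={\rm e}^{\sum y_m\lambda^m}\theta(y-[\lambda^{-1}])/\theta(y)$.
\end{itemize}
These two generators are rational in $\lambda$. After subtracting a multiple of the first from the second, they form a row $(1,\lambda)\,g(\lambda^{-2})$, where the matrix $g$ is holomorphic near $0$ and $g(0)=1$. The Wronskian of $\Psi(\lambda)$ and $\Psi(-\lambda)$ is independent of $y_1$, and letting $y_1\to\infty$ shows that it equals $-2\lambda$. Hence $\det g=1$.

Over the local ring of holomorphic germs, $g$ is a product of elementary unipotent matrices. Truncating the Taylor series of their entries gives polynomial matrices $g_r$ with $\det g_r=1$ and $g_r(0)=1$. They converge to $g$ uniformly near $0$. The modules generated by $(1,\lambda)g_r(\lambda^{-2})$ are graphs of operators $\mathsf A_r$, and $\mathsf A_r\to\mathsf A$ in norm. They have polynomial tau functions, because $g_r$ and $g_r^{-1}$ are polynomials. These tau functions converge locally uniformly in any finite set of times, and hence so do their derivatives.

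(iv) We first show by induction that $\theta_n$ is irreducible; this is clear for $n=1,2$. By \eqref{AM}, $\theta_n$ is linear in $y_{2n-1}$ with coefficient proportional to $\theta_{n-2}$. A factorisation would force $\theta_{n-2}$ to divide $\theta_n$. It would then divide $\theta_{n-1}^2$, which is impossible. Hence $G_n$ is transitive.

Next we show by induction that $G_n$ is primitive, which is again clear for $n=1,2$. One circuit of $b_{2n-1}$ permutes $\Zo$ cyclically and fixes $\Zi$ pointwise. Varying the other parameters, with $b_{2n-1}$ large, induces $G_{n-2}$ on $\Zi$ and preserves $\Zo$. So a block that meets both sets contains $\Zo$, and then also $\Zi$.

In a non-trivial system of blocks, $\Zi$ and $\Zo$ would therefore be unions of blocks. Since $G_{n-2}$ is primitive, $\Zi$ would be a single block. Then $\frac12(n-1)(n-2)$ would exceed $1$ and divide $2n-1$. This fails for $n=3,4,5,6$ by inspection, and for $n\geq7$ by size.

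Finally we apply Jordan's theorem \cite[Theorem 13.1]{Wi}. It states that a primitive group is doubly transitive if it has a subgroup which is transitive on a proper subset of at least two points and fixes all other points. Here the subset is $\Zo$. \hfill$\square$

\section{The resonance varieties}\label{appB}
Here we prove Lemma \ref{res}. The differentials of $\Xi$ and $H$ are independent unless all the $\nu(\ph_j)$ are parallel. By \eqref{Del}, this happens only on a set of dimension one.

(i) For $k=2$ write $\ph_{1,2}=\sigma\pm\delta$. Then $\Xi$ and $H$ are multiples of $\sin\sigma\cos\delta$ and $\sin\sigma\cos\sigma\cos2\delta$. Near $\sin\sigma=0$ they generate the ideal $(\sin\sigma)$. Their other common zeros are the transverse intersections $\cos\sigma=\cos\delta=0$. This describes $\R_2$ and shows that its ideal is radical.

The same parametrisation gives, for $k=2$,
\[H^2+\Xi^2-\tfrac13\Xi^4=-6s_1s_2\{1-\cos(\ph_1+\ph_2)\}\{1+2\cos(\ph_1-\ph_2)\}.\]
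On $\R_3$ the left-hand side equals $\eta_3^2+\xi_3^2-\frac13\xi_3^4=0$. Since $(\xi,\eta)$ determines $\ph$ unless it is zero, the description of $\R_3$ follows. The two differentials are independent at a generic point of each of these curves.

(ii) Every component has dimension at least $k-2\geq2$. So the differentials are generically independent on it, and its dimension is exactly $k-2$.

If $\ph_1$ is constant on a component, then $\d\ph_1$ is a combination of $\d\Xi$ and $\d H$ there. Then $\nu(\ph_2),\dots,\nu(\ph_k)$ are parallel, so the dimension is at most one, which is impossible.

If $\ph_1\pm\ph_2$ is constant, then in the same way $\nu(\ph_3),\dots,\nu(\ph_k)$ are parallel. This forces $k=4$, and the component is a product of a curve in $(\ph_1,\ph_2)$ and a curve in $(\ph_3,\ph_4)$. On each curve the sums of the $\xi_j$ and of the $\eta_j$ are constant, so $\Delta=0$ there. But $\sin\ph+\sin\psi$ is unbounded on $\psi=\ph$ and on each component of $2\cos\ph\cos\psi=-1$. Hence both curves are $\psi=-\ph$, and the component is trivial.

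For irreducibility we count points. In the variables $\omega_j={\rm e}^{\ii\ph_j}$, the equations of $\R_k$ are
\[\sum(\omega_j-\omega_j^{-1})=\sum(\omega_j^2-\omega_j^{-2})=0.\]
Let $p$ be an odd prime and let $(a,a')\in\mathbb F_p^2$ be non-zero. By Weil's bound \cite{We}, the sum over $\mathbb F_p^*$ of a non-trivial additive character of $a(\omega-\omega^{-1})+a'(\omega^2-\omega^{-2})$ has modulus at most $4\sqrt p$. By orthogonality, the number of points of $\R_k$ over $\mathbb F_p$ is therefore
\[p^{-2}(p-1)^k+\O(p^{k/2}),\]
which is asymptotic to $p^{k-2}$ when $k\geq5$. Suppose that there are $d$ components. By the Lang--Weil theorem \cite{LW}, the number of points is asymptotic to $dp^{k-2}$ along the primes that split completely in a common field of definition of the components. Hence $d=1$.

(iii) For $k\geq3$, the equations $\Xi=H=0$ define a generically reduced complete intersection, which is therefore reduced. The case $k=2$ was treated in (i). So a symbol that vanishes on $\R_k$ has the form $\Xi\chi+H\tilde\chi$. We may symmetrise $\chi$ and $\tilde\chi$, and take them as the symbols of $Q$ and $\tilde Q$.

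A form of degree $k$ has weight at most $d$ exactly when its symbol is a polynomial of degree at most $d-2k$ in the $s_j$ and $c_j$. For $k\geq3$, the $k+2$ leading forms $s_j^2+c_j^2$, $\sum s_j$ and $\sum s_jc_j$ define a cone of dimension $k-2$ in $\C^{2k}$. Indeed $c_j=\pm\ii s_j$ on this cone, and $\sum\pm s_j^2$ does not vanish on a hyperplane. The leading forms are thus a regular sequence, so they generate the leading forms of the whole ideal. Hence $\chi$ and $\tilde\chi$ can be chosen of degrees at most $d-2k-1$ and $d-2k-2$. By \eqref{sys}, $\partial_x$ and $\partial_t$ raise weights by at most $1$ and $2$. So $Q_x+\tilde Q_t$ has weight at most $d$. \hfill$\square$

\end{document}
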